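\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sprod}[2]{\langle {#1}, {#2} \rangle}
\newcommand{\chamber}{\overline{\mathfrak{a}_+}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the optimal bounds for the Dunkl kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two-sided estimates of Anker and Trojan for the Dunkl kernel of dihedral groups. The argument applies to every finite reflection group.
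\end{abstract}

\maketitle

Optimal bounds for the heat kernel of rational Dunkl theory are equivalent to optimal bounds for the Dunkl kernel $E$ at real arguments. Indeed, by \cite{Rosler1998}, the heat kernel is a constant times a power of $t$ times
\[
	\exp\Big\{-\frac{|x|^2+|y|^2}{4t}\Big\}\, E\Big(\frac{x}{\sqrt{2t}},\frac{y}{\sqrt{2t}}\Big).
\]
Such bounds were found in \cite{ABDH} in rank one, by Graczyk and Sawyer \cite{GS2024} for $A_2$, and by Anker and Trojan \cite{AT} for all dihedral root systems. For arbitrary root systems, Dziuba\'nski and Hejna \cite{DH} proved upper and lower heat kernel estimates with different Gaussian constants, and Langen \cite{Langen} recently obtained upper bounds for $E(\cdot,y)$ with constants depending on the regular point $y$.

The proof in \cite{AT} compares $E$ with explicit barriers, which have to satisfy differential inequalities exactly. Verifying this requires identities between symmetric polynomials attached to rotations and to reflections, derived from exponential sums and symmetric tensors, followed by four sign computations.

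We avoid all of this by splitting the problem in two. The ratios $E(x,w.y)/E(x,y)$ are estimated by a maximum principle in which constants may be lost freely. The size of $E(x,y)$ is then obtained by integrating one scalar differential inequality. The only algebraic input concerns two pairs of numbers with the same product. Neither step depends on the group or distinguishes equal from unequal multiplicities.

Section \ref{sec:1} fixes the notation. Section \ref{sec:2} contains the two steps, which lead to an estimate valid for all root systems (Theorem \ref{thm:general}). In Section \ref{sec:3} we write it out in the plane and obtain the main theorem of \cite{AT} in its original form (Theorem \ref{thm:main}).

\subsection*{Statement}
Several ingredients come from earlier work. The system \eqref{eq:ode} and the idea of maximizing over the group, with a weight containing a small parameter, are taken from \cite{AT}; related arguments along rays appear in \cite{deJeu, Schapira}. Products along chains of reflections were used in \cite{DH}, together with versions of Lemmas \ref{lem:chain} and \ref{lem:harnack}. There the weights involve $|x-w.y|^2$, whereas ours involve $|x-w.y|^2-|x-y|^2$. The monotonicity behind Lemma \ref{lem:harnack} also follows from R\"osler's integral representation \cite{Rosler1999}. Discarding integrable errors in a differential system is a classical device, applied to $E$ in \cite{RdJ, Langen}, and pairing a root with its mirror image is familiar from \cite{Dunkl}. To our knowledge, Lemma \ref{lem:pair} and Theorem \ref{thm:general} are new. The proofs rely only on the basic facts recalled in Section \ref{sec:1}.

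\section{Elements of Dunkl theory}
\label{sec:1}
Let $R$ be a reduced root system, crystallographic or not, in a Euclidean space $\mathfrak{a}$. The lengths of the roots play no role, so we take $|\alpha|=1$ and $s_\alpha.x=x-2\sprod{\alpha}{x}\alpha$. Denote by $W$ the group generated by these reflections, by $R^+$ a positive subsystem and by $\mathfrak{a}_+$ the corresponding open chamber. For every $w\neq\Id$ there is a simple root $\alpha$ such that $s_\alpha w$ has smaller length than $w$, and then $w^{-1}.\alpha$ is a negative root \cite[\S\S1.6--1.7]{Humphreys}.

Given a $W$-invariant function $\kappa:R\to(0,\infty)$, the Dunkl kernel $f=E(\cdot,y)$ is the smooth function determined by $f(0)=1$ and
\begin{equation}
	\label{eq:dunkl}
	\sprod{\xi}{\nabla f(x)}+\sum_{\alpha\in R^+}\kappa(\alpha)\sprod{\alpha}{\xi}\,
	\frac{f(x)-f(s_\alpha.x)}{\sprod{\alpha}{x}}=\sprod{\xi}{y}f(x),
	\qquad \xi\in\mathfrak{a}.
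\end{equation}
It satisfies $E(w.x,w.y)=E(x,y)>0$ for $x,y\in\mathfrak{a}$ and $w\in W$, see \cite{Rosler2003}.

We put $N=|W|$ and $\gamma=\sum_{\alpha\in R^+}\kappa(\alpha)$. The constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $R$ and $\kappa$.

\section{The method}
\label{sec:2}
From now on $x,y\in\chamber$ are fixed. For $w\in W$ and $0\leq t\leq1$, set
\[
	a_w=\sprod{x}{y-w.y},\qquad
	u_w(t)=e^{-t\sprod{x}{y}}E(tx,w.y).
\]
Then $a_{\Id}=0$, $u_w(0)=1$, $u_w>0$ and
\begin{equation}
	\label{eq:step}
	a_{s_\alpha w}-a_w=2\sprod{\alpha}{x}\sprod{\alpha}{w.y}.
\end{equation}
The denominators in \eqref{eq:dunkl} cancel when $\xi=x$, and the resulting identity extends to the walls by continuity. At the point $tx$ it reads
\begin{equation}
	\label{eq:ode}
	t u_w'+(\gamma+ta_w)\,u_w=\sum_{\alpha\in R^+}\kappa(\alpha)\,u_{s_\alpha w}.
\end{equation}

\subsection{Example: rank one}
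This example serves only as a guide. Let $W=\{\Id,s\}$ and $g=(1+ta_s)^{-1}$. The first step will give $u_s\approx g\,u_{\Id}$. In the second step we consider $F=u_{\Id}+g\,u_s\approx u_{\Id}$, for which \eqref{eq:ode} yields
\[
	tF'+\kappa(1-g)F=(\kappa-1)(1-g^2)\,u_s=O\big(g(1-g)F\big).
\]
Since $\int_0^1g(1-g)\frac{dt}{t}\leq1$, integration gives $F(1)\approx(1+a_s)^{-\kappa}$.

\subsection{Comparing the chambers}
A \emph{chain to $w$} is a sequence $\Id=w_0,w_1,\dots,w_m=w$ in which every $w_iw_{i-1}^{-1}$ is one of the reflections $s_\alpha$.

\begin{lemma}
	\label{lem:chain}
	For every $w\in W$, there is a chain to $w$ with $m<N$ and $0=a_{w_0}\leq a_{w_1}\leq\dots\leq a_{w_m}$.
\end{lemma}
\begin{proof}
	If $w\neq\Id$, choose a simple root $\alpha$ such that $s_\alpha w$ is shorter than $w$. Then $\sprod{\alpha}{w.y}\leq0$, so $a_{s_\alpha w}\leq a_w$ by \eqref{eq:step}. Repeat until $\Id$ is reached.
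\end{proof}

In particular $a_w\geq0$. For $t\geq0$, define
\[
	Q_w(t)=\min_{\text{chains to }w}\ \prod_{i=1}^m(1+ta_{w_i}).
\]
Thus $Q_{\Id}=1$ and
\begin{equation}
	\label{eq:Q}
	1+ta_w\leq Q_w(t)\leq(1+ta_w)\,Q_{s_\alpha w}(t).
\end{equation}
All factors are at least $1$, so only chains without repetition matter, and these have $m<N$. Hence $Q_w(t)$ is continuous and non-decreasing, and so is $t^N/Q_w(t)$. In particular $Q_w(ct)\approx Q_w(t)$ for $c=\frac1{2\gamma}$.

\begin{lemma}
	\label{lem:harnack}
	For all $w\in W$, $\alpha\in R^+$ and $t\in[0,1]$, we have $u_{s_\alpha w}(t)\lesssim(1+ta_w)\,u_w(t)$.
\end{lemma}
\begin{proof}
	In view of \eqref{eq:ode}, it suffices to show that $u_w'\leq0$. Differentiating \eqref{eq:ode} gives
	\[
		tu_w''+(1+\gamma+ta_w)\,u_w'=\sum_{\alpha\in R^+}\kappa(\alpha)\,u_{s_\alpha w}'-a_wu_w.
	\]
	Let $\mu$ be the maximum of $u_w'(t)$ over $W\times[0,1]$. At a point where it is attained, $tu_w''(t)\geq0$. If $\mu$ were positive, we would get $(1+\gamma)\mu\leq\gamma\mu$, which is absurd.
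\end{proof}

\begin{lemma}
	\label{lem:ratio}
	For all $w\in W$ and $t\in[0,1]$, we have $Q_w(t)\,u_w(t)\approx u_{\Id}(t)$.
\end{lemma}
\begin{proof}
	\underline{Lower bound:}
	By Lemma \ref{lem:harnack}, $u_{w_{i-1}}\lesssim(1+ta_{w_i})\,u_{w_i}$ along any chain. Multiply these inequalities along a minimizing chain with $m<N$.

	\smallskip\noindent
	\underline{Upper bound:}
	Let $c=\frac1{2\gamma}$. It is enough to bound $Q_w(ct)\,u_w(t)/u_{\Id}(t)$ at a point $(w,t)\in W\times[0,1]$ where it is maximal. We may assume that $t>0$, since the value at $t=0$ is $1$. Maximality in $w$ and \eqref{eq:Q} give
	\[
		u_{s_\alpha w}(t)\leq(1+cta_w)\,u_w(t)\qquad\text{for all }\alpha\in R^+.
	\]
	Maximality in $t$ and the monotonicity of $\tau^N/Q_w(c\tau)$ show that $\tau^Nu_w(\tau)/u_{\Id}(\tau)$ takes its largest value on $(0,t]$ at $\tau=t$. Its logarithmic derivative is therefore non-negative there, and \eqref{eq:ode} yields
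	\[
		0\leq N-ta_w+\sum_{\alpha\in R^+}\kappa(\alpha)
		\Big\{\frac{u_{s_\alpha w}(t)}{u_w(t)}-\frac{u_{s_\alpha}(t)}{u_{\Id}(t)}\Big\}
		\leq N-ta_w+\gamma(1+cta_w).
	\]
	Thus $ta_w\leq2(N+\gamma)$. Along the chain of Lemma \ref{lem:chain}, all the numbers $ta_{w_i}$ obey the same bound. Hence $Q_w(ct)\lesssim1$ and, by Lemma \ref{lem:harnack}, $u_w(t)\lesssim u_{\Id}(t)$.
\end{proof}

\subsection{The positive chamber}
It remains to estimate $u_{\Id}$. Set
\[
	g_w=\frac1{1+ta_w}\qquad\text{and}\qquad
	G_w=\sum_{\alpha\in R^+}\kappa(\alpha)\,g_{s_\alpha w}.
\]

\begin{lemma}
	\label{lem:pair}
	For all $w\in W$ and $t\in[0,1]$, we have $|G_w-G_{\Id}|\lesssim1-g_w$.
\end{lemma}
\begin{proof}
	Put $\epsilon=ta_w$, so that $1-g_w=\frac{\epsilon}{1+\epsilon}$. As $G_w$ and $G_{\Id}$ lie in $[0,\gamma]$, we may assume that $\epsilon\leq\frac12$. By Lemma \ref{lem:chain}, it suffices to prove that $G_v-G_{s_\beta v}=O(\epsilon)$ whenever $v\in W$ and $\beta\in R$ satisfy $ta_v\leq\epsilon$ and $ta_{s_\beta v}\leq\epsilon$.

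	Write $z=v.y$. For $\alpha\in R$, let $\tilde\alpha=s_\beta.\alpha$ and
	\[
		p=2t\sprod{\alpha}{x}\sprod{\alpha}{z},\quad
		q=2t\sprod{\tilde\alpha}{x}\sprod{\tilde\alpha}{z},\quad
		\tilde p=2t\sprod{\alpha}{x}\sprod{\tilde\alpha}{z},\quad
		\tilde q=2t\sprod{\tilde\alpha}{x}\sprod{\alpha}{z}.
	\]
	By \eqref{eq:step}, $p=ta_{s_\alpha v}-ta_v$, hence $1+p\geq\frac12$ and $g_{s_\alpha v}=\frac1{1+p}+O(\epsilon)$. The same holds for $q$, $\tilde p$, $\tilde q$, with $s_{\tilde\alpha}v$, $s_\alpha s_\beta v$, $s_{\tilde\alpha}s_\beta v$ in place of $s_\alpha v$. Since $\alpha\mapsto\tilde\alpha$ permutes $R$ and preserves $\kappa$,
	\[
		G_v-G_{s_\beta v}=\frac14\sum_{\alpha\in R}\kappa(\alpha)
		\Big\{\frac1{1+p}+\frac1{1+q}-\frac1{1+\tilde p}-\frac1{1+\tilde q}\Big\}+O(\epsilon).
	\]
	The two pairs have the same product, $pq=\tilde p\tilde q$, and almost the same sum:
	\[
		\delta=p+q-\tilde p-\tilde q
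		=2t\sprod{\alpha-\tilde\alpha}{x}\sprod{\alpha-\tilde\alpha}{z}
		=4\sprod{\alpha}{\beta}^2\,(ta_{s_\beta v}-ta_v)=O(\epsilon).
	\]
	Thus $(1+p)(1+q)-(1+\tilde p)(1+\tilde q)=\delta$, and the expression in braces equals
	\[
		\frac{1-pq}{(1+p)(1+q)}-\frac{1-\tilde p\tilde q}{(1+\tilde p)(1+\tilde q)}
		=\frac{\delta}{(1+p)(1+q)}\Big(1-\frac1{1+\tilde p}-\frac1{1+\tilde q}\Big)=O(\epsilon).
		\qedhere
	\]
\end{proof}

\begin{theorem}
	\label{thm:general}
	For every reduced root system and every positive multiplicity function,
	\[
		E(x,w.y)\approx\frac{e^{\sprod{x}{y}}}{Q_w(1)}
		\prod_{\alpha\in R^+}\big(1+\sprod{\alpha}{x}\sprod{\alpha}{y}\big)^{-\kappa(\alpha)}
		\qquad\text{for all }w\in W\text{ and }x,y\in\chamber.
	\]
\end{theorem}
\begin{proof}
	Let $F=\sum_{w\in W}g_wu_w$. By Lemma \ref{lem:ratio} and \eqref{eq:Q}, $u_w\lesssim g_wu_{\Id}$. Hence $F\approx u_{\Id}$ and $u_w\lesssim g_wF$. We have $ta_wg_w=1-g_w$ and $tg_w'=-g_w(1-g_w)$. Using \eqref{eq:ode} and replacing $w$ by $s_\alpha w$ in the double sum, we find
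	\[
		tF'=\sum_{w\in W}\big\{G_w-\gamma g_w-(1-g_w)(1+g_w)\big\}u_w,
	\]
	that is,
	\[
		tF'+(\gamma-G_{\Id})F=\sum_{w\in W}\big\{G_w-G_{\Id}+(1-g_w)(G_{\Id}-1-g_w)\big\}u_w.
	\]
	By Lemma \ref{lem:pair}, the term indexed by $w$ is $O\big((1-g_w)g_wF\big)$. Dividing by $tF$, we obtain
	\[
		\bigg|\frac{F'}{F}+\sum_{\alpha\in R^+}\frac{\kappa(\alpha)\,a_{s_\alpha}}{1+ta_{s_\alpha}}\bigg|
		\lesssim\sum_{w\in W}\frac{a_w}{(1+ta_w)^2}.
	\]
	The integral of the right-hand side over $[0,1]$ is at most $N$, and $F(0)=N$. Therefore
	\[
		u_{\Id}(1)\approx F(1)\approx\prod_{\alpha\in R^+}(1+a_{s_\alpha})^{-\kappa(\alpha)}.
	\]
	As $a_{s_\alpha}=2\sprod{\alpha}{x}\sprod{\alpha}{y}$, Lemma \ref{lem:ratio} at $t=1$ completes the proof.
\end{proof}

\begin{remark}
	Since $Q_w\geq Q_{\Id}=1$, the Bessel function $\frac1N\sum_{w\in W}E(x,w.y)$ obeys the same estimate as $E(x,y)$. This was conjectured in \cite[Conjecture 4.1]{GS2021} and proved for $A_n$ in \cite{GSAn}.
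\end{remark}

\section{The dihedral case}
\label{sec:3}
All that is left is to compute $Q_w(1)$, which is a matter of plane geometry.

\subsection{Dihedral root systems}
We use the notation of \cite{AT}. Let $n\geq3$ and $\mathfrak{a}=\RR^2$. The positive roots of $I_n$ are $\alpha_j=(\cos\frac{\pi j}n,\sin\frac{\pi j}n)$ with $0\leq j<n$, the simple ones being $\alpha_0$ and $\alpha_{n-1}$. The group $W$ is made of the rotations $r_j$ through the angles $\frac{2\pi j}n$ and the reflections $s_j=s_{\alpha_0}r_j$, where $0\leq j<n$. In particular
\[
	s_0=s_{\alpha_0},\qquad s_1=s_{\alpha_{n-1}},\qquad r_1=s_0s_1,\qquad r_{n-1}=s_1s_0.
\]
Write $\rho_j=a_{r_j}$ and $\sigma_j=a_{s_j}$, and let $\tilde r$ be the rotation through $\frac\pi2-\frac\pi n$. From \eqref{eq:step}, and from the identity $\Id-r_{n-1}=2(\sin\frac\pi n)\,\tilde r$ and its transpose, we get
\begin{equation}
	\label{eq:explicit}
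	\begin{aligned}
		\sigma_0&=2\sprod{\alpha_0}{x}\sprod{\alpha_0}{y}, &\qquad
		\rho_1&=2(\sin\tfrac\pi n)\sprod{\tilde r.x}{y},\\
		\sigma_1&=2\sprod{\alpha_{n-1}}{x}\sprod{\alpha_{n-1}}{y}, &
		\rho_{n-1}&=2(\sin\tfrac\pi n)\sprod{x}{\tilde r.y}.
	\end{aligned}
\end{equation}
These formulas and part (a) below are also observed in \cite{AT}.

\begin{lemma}
	\label{lem:plane}
	{\rm(a)} We have $a_w\lesssim\sprod{x}{y}$ for all $w\in W$, and $a_w\approx\sprod{x}{y}$ if $w\notin\{\Id,s_0,s_1,r_1,r_{n-1}\}$.

	\noindent
	{\rm(b)} We have $(1+\rho_1)(1+\rho_{n-1})\approx(1+\sigma_0+\sigma_1)(1+\sprod{x}{y})$.
\end{lemma}
\begin{proof}
	(a) The chambers are sectors of aperture $\frac\pi n$, so $(\cos\frac\pi n)|x||y|\leq\sprod{x}{y}\leq|x||y|$. Clearly $a_w\leq2|x||y|$. The five listed elements correspond to $\mathfrak{a}_+$ and to the two nearest chambers on each side of it. For any other $w$, the angle between $x$ and $w.y$ is at least $\frac{2\pi}n$, whence $a_w\geq(\cos\frac\pi n-\cos\frac{2\pi}n)|x||y|$.

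	(b) Let $\sigma=\sigma_0+\sigma_1$. Since $\sprod{\alpha_0}{\alpha_{n-1}}=-\cos\frac\pi n$, formula \eqref{eq:step} gives $\rho_1=\sigma+b$ and $\rho_{n-1}=\sigma+b'$, where
	\[
		b=4(\cos\tfrac\pi n)\sprod{\alpha_0}{x}\sprod{\alpha_{n-1}}{y}\geq0,\qquad
		b'=4(\cos\tfrac\pi n)\sprod{\alpha_{n-1}}{x}\sprod{\alpha_0}{y}\geq0.
	\]
	As $bb'\leq4\sigma_0\sigma_1\leq\sigma^2$, we have
	\[
		(1+\rho_1)(1+\rho_{n-1})=(1+\sigma)(1+\sigma+b+b')+bb'\approx(1+\sigma)(1+\rho_1+\rho_{n-1}).
	\]
	Finally $r_1+r_{n-1}=2(\cos\frac{2\pi}n)\,\Id$, so $\rho_1+\rho_{n-1}=4(\sin\frac\pi n)^2\sprod{x}{y}$.
\end{proof}

\subsection{Sharp estimates}
We can now read off the theorem of Anker and Trojan.

\begin{theorem}
	\label{thm:main}
	Let $\kappa$ be any positive multiplicity function on $I_n$, $n\geq3$. Then, uniformly in $w\in W$ and $x,y\in\chamber$,
	\begin{align*}
		E(x,w.y)&\approx e^{\sprod{x}{y}}
		\prod_{\alpha\in R^+}\big(1+\sprod{\alpha}{x}\sprod{\alpha}{y}\big)^{-\kappa(\alpha)}\\
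		&\quad\times
		\begin{cases}
			1 & \text{if } w=\Id,\\[1ex]
			\frac1{1+\sprod{\alpha_0}{x}\sprod{\alpha_0}{y}} & \text{if } w=s_0,\\[1.25ex]
			\frac1{1+\sprod{\alpha_{n-1}}{x}\sprod{\alpha_{n-1}}{y}} & \text{if } w=s_1,\\[1.25ex]
			\frac1{1+\sprod{x}{y}} & \text{if } w=s_j,\ 1<j<n,\\[1.25ex]
			\frac{1+\sprod{x}{\tilde r.y}}
			{(1+\sprod{\alpha_0}{x}\sprod{\alpha_0}{y})(1+\sprod{\alpha_{n-1}}{x}\sprod{\alpha_{n-1}}{y})(1+\sprod{x}{y})}
			& \text{if } w=r_1,\\[1.25ex]
			\frac{1+\sprod{\tilde r.x}{y}}
			{(1+\sprod{\alpha_0}{x}\sprod{\alpha_0}{y})(1+\sprod{\alpha_{n-1}}{x}\sprod{\alpha_{n-1}}{y})(1+\sprod{x}{y})}
			& \text{if } w=r_{n-1},\\[1.25ex]
			\frac{(1+\sprod{\tilde r.x}{y})(1+\sprod{x}{\tilde r.y})}
			{(1+\sprod{\alpha_0}{x}\sprod{\alpha_0}{y})(1+\sprod{\alpha_{n-1}}{x}\sprod{\alpha_{n-1}}{y})(1+\sprod{x}{y})^2}
			& \text{if } w=r_j,\ 1<j<n-1.
		\end{cases}
	\end{align*}
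\end{theorem}
\begin{proof}
	By Theorem \ref{thm:general}, we must compare the last factor with $1/Q_w(1)$. We have $Q_{\Id}(1)=1$, and \eqref{eq:Q} gives $Q_{s_j}(1)=1+\sigma_j$. Together with \eqref{eq:explicit} and Lemma \ref{lem:plane}(a), this settles the first four cases.

	Now let $0<j<n$. Every chain to $r_j$ passes through a reflection, and $\Id,s_k,r_j$ is a chain for every $k$. Hence $Q_{r_j}(1)=(1+\rho_j)(1+\min_k\sigma_k)$. By Lemma \ref{lem:plane}(a),
	\[
		1+\min_k\sigma_k\approx1+\min\{\sigma_0,\sigma_1\}\approx\frac{(1+\sigma_0)(1+\sigma_1)}{1+\sigma_0+\sigma_1},
	\]
	so Lemma \ref{lem:plane}(b) yields
	\[
		\frac1{Q_{r_j}(1)}\approx
		\frac{(1+\rho_1)(1+\rho_{n-1})}{(1+\rho_j)(1+\sigma_0)(1+\sigma_1)(1+\sprod{x}{y})}.
	\]
	The last three cases follow from \eqref{eq:explicit}, since $\rho_j\approx\sprod{x}{y}$ for $1<j<n-1$.
\end{proof}

\end{document}
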